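\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{xrem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}{Fact}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Arc-like continua]{Arc-like continua in exponential dynamics -- accumulation sets of rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic dynamics, dynamic rays, arc-like continua, pseudo-arc, Hausdorff dimension}
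\subjclass[2020]{Primary 37F10, Secondary 37B45, 54F15}

\begin{document}

\begin{abstract}
We study the topology of the accumulation sets of dynamic rays in the exponential family. We prove that, for a generic parameter in the bifurcation locus, every arc-like continuum is homeomorphic to the accumulation set of some ray. The same holds for a set of escaping parameters which is dense in the bifurcation locus. In particular, the accumulation set of a ray of an exponential map can be a pseudo-arc. All these continua are realised with Hausdorff dimension one. For the map $e^z$ we obtain continuum many topological types of indecomposable accumulation sets.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The exponential maps $f_\lambda(z)=\lambda e^z$, $\lambda\ne0$, form the simplest family of transcendental entire functions. They have no critical points and a single singular value, the omitted value $0$. The parameter $\lambda$ is called \emph{escaping} if $f_\lambda^n(0)\to\infty$. The \emph{bifurcation locus} is the set of parameters near which the functions $\lambda\mapsto f^n_\lambda(0)$ do not form a normal family.

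The points which tend to infinity under iteration are organised in smooth curves, called dynamic rays or hairs (see \cite{SZ}, \cite{V}). One end of a ray goes to infinity. The set of limit points of the other end is the \emph{accumulation set} of the ray. If $f_\lambda$ has an attracting or a parabolic cycle, then every ray lands, that is, its accumulation set is a point (see \cite{R1}).

For other parameters this fails. Devaney \cite{D} found an invariant indecomposable continuum for $\lambda>1/e$. Devaney and Jarque \cite{DJ} showed that these maps have rays whose accumulation sets are indecomposable continua; further examples are in \cite{DJM} and \cite{O}. Rempe \cite{R2} proved that such rays exist whenever the singular value lies on a ray or is a landing point. Fu and Zhang \cite{FZ} constructed rays with bounded accumulation sets, which are arcs or indecomposable continua. The size of such sets was studied by Pawelec and Zdunik \cite{PZ}, who proved that the continua of \cite{D} and \cite{DJ}, and some of those of \cite{R2}, have Hausdorff dimension one. Horbaczewska, Opoka and Pawelec \cite{HOP} extended this to all rays of $e^z$.

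\medskip

These results leave open the basic question of \emph{which continua appear}; it is pointed out in \cite{HOP} that the list of possibilities is not known. Recall that a continuum is \emph{arc-like} if, for every $\eps>0$, it can be mapped onto $[0,1]$ with fibres of diameter less than $\eps$. This is a very large class. It contains the $\sin(1/x)$-continuum and the Knaster continua. It also contains the pseudo-arc, all of whose subcontinua are indecomposable, so that it contains no arc at all. Our main result is the following (see Theorems~\ref{technical} and~\ref{main}).

\medskip

\emph{There is a dense $G_\delta$ subset of the bifurcation locus such that, for each parameter in this set, every arc-like continuum is homeomorphic to the accumulation set of some dynamic ray. This accumulation set is bounded and has Hausdorff dimension one. The escaping parameters with this property are also dense in the bifurcation locus.}

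\medskip

Thus a single exponential map displays all arc-like continua at once. To our knowledge, it was not known that a pseudo-arc can be the accumulation set of a ray of any exponential map. For the same parameters, we find an indecomposable continuum of the kind considered in \cite{DJ} and \cite{R2}, the closure of a ray accumulating on itself, which contains a copy of every arc-like continuum (Theorem~\ref{self}). For $\lambda>1/e$ the method gives all inverse limits of unimodal interval maps (Theorem~\ref{real}).

The closest earlier result is due to Rempe-Gillen \cite{R3}. He constructed an entire function in the Eremenko--Lyubich class such that every arc-like continuum with a terminal point appears as a component of the Julia set, with $\infty$ added. That function has infinite order, and the bonding maps of the required inverse limits are built into the shapes of its tracts. We borrow from \cite{R3} the idea of realising inverse limits by inverse branches. However, the tract of an exponential map is a half-plane, so the folds have to be produced by the dynamics. The new observation is that, when the singular value lies on a ray, some other ray passes by the singular value twice, at very different distances, and stays close to it in between. The logarithm of this curve has a Z-shaped fold. One turning point of the fold is controlled by the choice of the ray, and the other by the parameter. The construction of the final ray by successive approximation follows the pattern of \cite{DJ} and \cite{R2}. Large entries of the address are used to confine the accumulation set, in the spirit of \cite{FZ}.

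\medskip

The plan of the paper is the following. In Section~\ref{statement} we recall the properties of rays and formulate the technical result, Theorem~\ref{technical}. It says that any continuous map of the interval can be imitated by laying one ray along another. Its proof occupies Sections~\ref{shadowing}--\ref{realisation}. In Sections~\ref{application} and~\ref{selfsection} we apply it to accumulation sets.

\section{Statement of the technical result}\label{statement}

Write $\lambda=e^\kappa$. The translation $z\mapsto z+\kappa$ conjugates $f_\lambda$ to
$$E(z)=E_\kappa(z)=e^z+\kappa,$$
and from now on we use this normalisation. The singular value is $\kappa$. We denote by $\B$ the bifurcation locus in the $\kappa$-plane. Put $F(t)=e^t-1$. The principal branch of the logarithm is denoted by $\Log$.

An \emph{address} is a sequence of integers $s=s_0s_1s_2\dots$. We write $\sigma$ for the shift, $s|_n$ for the word $s_0\dots s_{n-1}$, and $\overline0$ for $000\dots$. Juxtaposition means concatenation. Let
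$$\|s\|=\sup_{j\ge0}F^{-j}(2\pi|s_j|).$$
We call $s$ \emph{null} if $F^{-j}(2\pi|s_j|)\to0$, and \emph{finite} if $s_j=0$ for all large $j$. The functions $F^{-j}$ are subadditive, and $\|s-s'\|$ is a complete metric on the set of null addresses. Only null addresses will be used. We need the following known facts.

\begin{fact}[\cite{SZ}; see also {\cite[Sections 2 and 3]{R2}}]\label{f1}
For every $\kappa$ and every null address $s$, the dynamic ray $g_s=g_s^\kappa$ is an injective curve, defined on an interval $(t_s^\kappa,\infty)\subset(0,\infty)$. Rays with different addresses are disjoint, and
$$E(g_s(t))=g_{\sigma s}(F(t)),\qquad g_{ks}(t)=g_{0s}(t)+2\pi ik\quad(k\in\mathbb Z).$$
The ray $g_s$ is defined on $[t,\infty)$ if and only if $g_{\sigma s}$ is defined and omits $\kappa$ on $[F(t),\infty)$. For $t\ge2\|s\|+\log^+|\kappa|+4$ the point $g_s(t)$ is defined, and
\begin{equation}\label{asym}
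|g_s(t)-t-2\pi is_0|<e^{-t/2}.
\end{equation}
\end{fact}

The variable $t$ is called the \emph{potential}. Note that
\begin{equation}\label{shiftnorm}
\|\sigma^ls\|=F^l\Big(\sup_{j\ge l}F^{-j}(2\pi|s_j|)\Big).
\end{equation}
So, for every $t>0$, the estimate (\ref{asym}) applies to $g_{\sigma^ls}(F^l(t))$ when $l$ is large. It follows that $g_s$ is defined on $(0,\infty)$ unless $\kappa$ lies on one of the rays $g_{\sigma^ls}$, $l\geq 1$, and that
\begin{equation}\label{speed}
\lim_{l\to\infty}F^{-l}\big(|E^l(g_s(t))|\big)=t.
\end{equation}

\begin{fact}[\cite{V}, \cite{FS}, \cite{R1}]\label{f2}
The map $t\mapsto g_s(t)$ is $C^1$, with non-vanishing derivative. If $g_s^{\kappa_0}$ is defined on $[a,\infty)$, then so is $g_s^\kappa$ for $\kappa$ close to $\kappa_0$. The point $g^\kappa_s(t)$ depends holomorphically on $\kappa$, and $g_s^\kappa\to g_s^{\kappa_0}$ uniformly on $[a,\infty)$ as $\kappa\to\kappa_0$.
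\end{fact}

\begin{fact}[\cite{FS}, \cite{RS}]\label{f3}
For fixed $s$ and $t$, the solutions $\kappa$ of the equation $g_s^\kappa(t)=\kappa$ are isolated. Every escaping parameter belongs to $\B$.
\end{fact}

Let $\E$ be the set of parameters such that $\kappa=g_r^\kappa(t_0)$ for some finite address $r$ and some $t_0>0$. We call $t_0$ the potential of $\kappa$. For example, every real $\kappa>-1$ (that is, $\lambda>1/e$) belongs to $\E$, with $r=\overline0$.

\begin{dfn}\label{window}
A \emph{window} is a pair $(s,[a,b])$, where $s$ is a finite address, $0<a<b$, and $g_s$ is defined on $[a,\infty)$. A finite address $s'\neq s$ \emph{extends $s$ beyond $n$} if $s_j=0$ for $j\ge n$ and $s'|_n=s|_n$.
\end{dfn}

\begin{dfn}\label{realisable}
Let $(s,[a,b])$ be a window. A continuous surjection $\varphi:[0,1]\to[a,b]$ is \emph{realisable} over this window if, for every $\eps\in(0,a)$, there are a window $(s',[a',b'])$ and a homeomorphism $h:[0,1]\to[a',b']$ such that
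\begin{itemize}
\item[(W1)] $s'$ extends $s$ beyond some $n\ge1/\eps$, $\ \|s'-s\|<2a+\eps$, and $b'<\eps$;
\item[(W2)] $|g_{s'}(h(x))-g_s(\varphi(x))|<\eps$ for $x\in[0,1]$;
\item[(W3)] $|g_{s'}(t)-g_s(t)|<\eps$ for $t\ge a$, and $\dist\big(g_{s'}(t),g_s([a,b])\big)<\eps$ for $t\in[a',a]$.
\end{itemize}
\end{dfn}

Condition (W2) says that the new window runs along the old one in the way prescribed by $\varphi$. Condition (W3) says that the new ray does not stray from the old one on its way there.

We call an interval map \emph{unimodal} if its domain is a union of at most two intervals on which it is strictly monotone. The technical result is the following.

\begin{thm}\label{technical}
There is a $G_\delta$ set $\G\subset\B$, containing a set of escaping parameters which is dense in $\B$, such that for every $\kappa\in\G$:
\begin{enumerate}
\item the point $\kappa$ lies on no ray with a null address;
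\item over every window, every continuous surjection is realisable.
\end{enumerate}
Moreover, if $\kappa\in\E$, then over every window every unimodal surjection is realisable.
\end{thm}

\section{Estimates for the pull-backs of rays}\label{shadowing}

We start with a version of the usual contraction argument.

\begin{lem}\label{shadow}
Let $s$ be a null address, and let $g_s^{\kappa_0}$ be defined on $[a,\infty)$. There is a disc $D$ centred at $\kappa_0$ such that, given $C,\eps>0$, the following holds for all large $n$ and all $\kappa\in D$.

Let $y$ be a null address, $s'=s|_n\,y$, and let $\tau:[\alpha,\infty)\to[a,\infty)$ be continuous. Assume that $g_y$ is defined on $[F^n(\alpha),\infty)$ and that
\begin{equation}\label{close}
|g_y(F^n(t))-E^n(g_s(\tau(t)))|\le C\qquad(t\ge\alpha).
\end{equation}
Then $g_{s'}$ is defined on $[\alpha,\infty)$, and for $0\le l\le n-1$
\begin{equation}\label{follow}
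|E^l(g_{s'}(t))-E^l(g_s(\tau(t)))|\le\eps\qquad(t\ge\alpha).
\end{equation}
\end{lem}

\begin{proof}
Take $D$ so small that Fact~\ref{f2} applies in its closure, and put
$$d_l=\inf\{|E^l(g_s(t))-\kappa|:\ t\ge a,\ \kappa\in D\}.$$
For $l\ge1$ we have $d_l>0$, since the real parts of the points $E^{l-1}(g_s(t))$ are bounded below. By (\ref{asym}) and (\ref{shiftnorm}), $d_l\to\infty$. Put $e_l=C\prod_{i=l+1}^n(2/d_i)$. If $n$ is large, then $e_l\le\min(\eps,1)$ for $l<n$, and $e_l\le d_l/2$ for $1\le l\le n$.

Write $w_l(t)=E^l(g_s(\tau(t)))$. Suppose that, for some $l\ge1$, the curve $w_l'(t)=g_{\sigma^ls'}(F^l(t))$ is defined for $t\ge\alpha$ and satisfies $|w_l'-w_l|\le e_l$. This is true for $l=n$. Then $w'_l$ omits $\kappa$, and
$$w_{l-1}+\Log\frac{w_l'-\kappa}{w_l-\kappa}$$
is a lift of $w_l'$ which is within $2e_l/d_l=e_{l-1}$ of $w_{l-1}$. By (\ref{close}), $\tau(t)\to\infty$ as $t\to\infty$. Comparing the imaginary parts at infinity, we see that this lift is $w'_{l-1}$. The lemma follows by backward induction.
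\end{proof}

\begin{cor}\label{modulus}
If $s$ is finite, then {\rm(\ref{close})} may be replaced by the conditions
\begin{equation}\label{upper}
\Im g_y(F^n(t))\ge\tfrac12F^n(a),\qquad C^{-1}\le\frac{|g_y(F^n(t))|}{F^n(\tau(t))}\le C\qquad(t\ge\alpha).
\end{equation}
In this case {\rm(\ref{follow})} holds for $l\le n-2$, and $E^{n-1}(g_{s'}(t))=\Log(g_y(F^n(t))-\kappa)$.
\end{cor}

\begin{proof}
For large $n$ we have $\sigma^{n-1}s=\overline0$, and the curve $g_y(F^n(t))-\kappa$ lies in the upper half-plane. Hence
$$g_{0y}(F^{n-1}(t))=\Log(g_y(F^n(t))-\kappa)=F^{n-1}(\tau(t))+O(1).$$
By (\ref{asym}), Lemma~\ref{shadow} applies with $n-1$ and $0y$ in place of $n$ and $y$.
\end{proof}

So, after a long pull-back, a curve in the upper half-plane is laid along the ray $g_s$ in a way which depends only on its modulus.

\begin{cor}\label{continuity}
Let $s$ and $s^k$ be null addresses with $\|s^k-s\|\to0$. If $g_s(a)$ is defined, then $g_{s^k}(a)\to g_s(a)$.
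\end{cor}

\begin{proof}
Fix a large $n$. For large $k$, the addresses $s^k$ and $s$ agree in the first $n+1$ places, and (\ref{shiftnorm}) gives $\|\sigma^ns^k\|,\|\sigma^ns\|\le F^n(a/2)$. By (\ref{asym}), Lemma~\ref{shadow} applies with $y=\sigma^ns^k$, $\alpha=a$, $\tau(t)=t$ and $C=2$.
\end{proof}

Near the singular value we need a finer estimate. Let $\kappa=g_r(t_0)\in\E$, and put
$$\kappa_l=E^l(\kappa),\qquad X_l=F^l(t_0).$$
We write $A\asymp B$ if $A/B$ lies between two positive constants which depend only on $\kappa$.

\begin{lem}\label{distance}
There is $\eps_0>0$, with $t_0-\eps_0>t_r^\kappa$, such that the following holds for all large $N$. Let $|\tau-t_0|\le\eps_0$ and $z\in\C$, and put $x_l=F^l(\tau)$, $z_l=E^l(z)$. Assume that
$$|z_l-E^l(g_r(\tau))|\le\eps_0\quad\text{for }l<N,\qquad|z_N-x_N|\le x_N/4.$$
Then
\begin{equation}\label{dist1}
|z-\kappa|\asymp q\,|z_N-\kappa_N|,\qquad\text{where }q=\frac{\tau-t_0}{x_N-X_N}
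\end{equation}
(with $q=1/(F^N)'(t_0)$ if $\tau=t_0$). If, in addition, $|z_N-x_N-ih|\le1$ for some $h\in[3,X_N/2]$, then
\begin{equation}\label{dist2}
|z-\kappa|\asymp\max\Big(|\tau-t_0|,\ \frac h{(F^N)'(t_0)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix a large $j$ such that $r_l=0$ for $l\ge j$. Take $\eps_0<\min(1,t_0)/2$ so small that all the points $z$ under consideration lie in a disc about $\kappa$ in which $E^j$ is bi-Lipschitz.

For $j\le l<N$ we have $|z_l-x_l|\le1$ and $|\kappa_l-X_l|\le1$. Hence $z_l=\Log(z_{l+1}-\kappa)$ and $\kappa_l=\Log(\kappa_{l+1}-\kappa)$, so that
\begin{align*}
z_l-\kappa_l&=(z_{l+1}-\kappa_{l+1})\int_0^1\frac{d\mu}{\mu z_{l+1}+(1-\mu)\kappa_{l+1}-\kappa},\\
x_l-X_l&=(x_{l+1}-X_{l+1})\int_0^1\frac{d\mu}{\mu x_{l+1}+(1-\mu)X_{l+1}+1}.
\end{align*}
The ratio of the two integrands is $1+O(1/F^{l+1}(t_0/2))$ if $l+1<N$, and it is within $1/2$ of $1$ if $l+1=N$. The second integrand is positive, so the same is true for the ratio of the integrals. Multiplying these estimates, and using the bi-Lipschitz property of $E^j$ and $F^j$, we get (\ref{dist1}).

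Under the additional assumption, $|z_N-\kappa_N|\asymp\max(|x_N-X_N|,h)$. The map $F^{-N}$ is univalent in the right half-plane, so by the Koebe theorem its derivative on $[X_N/2,2X_N]$ is comparable to $1/(F^N)'(t_0)$. If $|x_N-X_N|\le h$, then $q\asymp1/(F^N)'(t_0)$, and (\ref{dist2}) follows. If $|x_N-X_N|>h$, then (\ref{dist1}) gives $|z-\kappa|\asymp|\tau-t_0|$, while $|\tau-t_0|$ is at least a constant times $h/(F^N)'(t_0)$. So (\ref{dist2}) holds again.
\end{proof}

\section{The fold near the singular value}\label{foldsection}

A \emph{type} is a quadruple $(a,u,v,b)$ with $0<a<u<v<b<F(v)$.

\begin{dfn}\label{profile}
A \emph{profile} of type $(a,u,v,b)$ is a continuous function $\theta:[\alpha_4,\infty)\to[a,\infty)$, together with numbers
$$0<\alpha_4<\alpha_3<\alpha_2<\alpha_1<\alpha_0<\min(a,F(\alpha_1)),$$
such that $\theta$ is weakly monotone on each interval $[\alpha_{i+1},\alpha_i]$,
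$$\theta(\alpha_4)=a,\qquad\theta(\alpha_3)=v,\qquad\theta(\alpha_2)=u,\qquad b\le\theta(\alpha_1)\le F(b),$$
and $\theta(t)=\max(t,a)$ for $t\ge\alpha_0$.
\end{dfn}

Thus, as $t$ decreases from $\infty$, the values of $\theta$ follow the route
$$\infty\ \searrow\ a\ \nearrow\ \theta(\alpha_1)\ \searrow\ u\ \nearrow\ v\ \searrow\ a .$$

\begin{dfn}\label{fold}
The parameter $\kappa$ has a \emph{fold of type $(a,u,v,b)$ and order $n$} if there are a finite address $y$ with $\|y\|\le2F^n(a)$, and a profile $\theta$ of this type with $F^n(\alpha_0)\le n$, such that $g_y$ is defined on $[F^n(\alpha_4),\infty)$ and
\begin{equation}\label{foldineq}
\inf_{t\ge\alpha_4}\Im g_y(F^n(t))>\tfrac12F^n(a),\qquad\sup_{t\ge\alpha_4}\left|\log\frac{|g_y(F^n(t))|}{F^n(\theta(t))}\right|<1.
\end{equation}
We say that $\kappa$ \emph{admits} a type if it has folds of this type of arbitrarily large order.
\end{dfn}

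By Fact~\ref{f2}, having a fold of a given type and order is an open condition on $\kappa$. We write $t\sim t'$ if $t'=F^k(t)$ for some $k\in\mathbb Z$. The next proposition is the main step of the proof.

\begin{prop}\label{key}
Let $\kappa\in\E$ have potential $t_0$. Then $\kappa$ admits every type $(a,u,v,b)$ with $v\sim t_0$.
\end{prop}

The idea is to take a nearly horizontal line at a height $M$ which is large, but much smaller than $X_N$. Its logarithm is a hairpin of width $\pi$. The point $\kappa_{N-1}$ lies very close to the lower arm of the hairpin, at distance about $\pi$ from the upper arm, and far from the bend. We pull this picture back to $\kappa$, and then take the logarithm once more.

\begin{proof}
Let $\kappa=g_r(t_0)$. For large $n$, define $N$ by $X_{N-2}=F^n(v)$. The difference $N-n$ does not depend on $n$. All the terms $O(1)$ and $o(1)$ below refer to $n\to\infty$ and are uniform in $t$. Put
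$$\zeta=\exp(-F^n(a)),\qquad\eta=\exp(-F^n(u)),\qquad\delta_-=\exp(-F^n(v)).$$
Let $M=2\pi m$ be the multiple of $2\pi$ nearest to $F^N(t_0-\eta)$, and put
$$\delta_+=\frac M{(F^N)'(t_0)},\qquad s=r|_N\,m\,r.$$

\emph{Step 1: the scales.}
We have $F^{N-2}(t_0-\eta)=F^n(v_n)$, where $v_n\to v$. Since $u<v$ and $b<F(v)$, for large $n$ we get
\begin{equation}\label{gap}
\frac\eta2\,(F^{N-1})'(t_0-\eta)\ge\frac12\exp\big(F^n(v_n)-F^n(u)\big)\ge2F^n(b).
\end{equation}
By convexity, $F^{N-1}$ increases by at least this amount on each half of the interval $[t_0-\eta,t_0]$. In particular,
\begin{equation}\label{smallM}
\log\frac{F^N(t_0-\eta/2)}M\ge F^n(b).
\end{equation}
Next, $\log(F^l)'(t_0)=X_0+\dots+X_{l-1}$, and this sum is asymptotic to its last term. Therefore
\begin{equation}\label{deltaminus}
\log(F^{N-1})'(t_0)=(1+o(1))\log(1/\delta_-),
\end{equation}
and $\log(F^N)'(t_0)\le2F^{n+1}(v)\le F^{n+1}(b)$. As $(F^N)'(t_0)\ge X_N$, the last estimate and (\ref{smallM}) give
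\begin{equation}\label{deltaplus}
F^n(b)\le\log(1/\delta_+)\le F^{n+1}(b).
\end{equation}
Note that $\delta_+<\delta_-<\eta/2$ and $\eta<\zeta$.

\emph{Step 2: the horizontal line.}
By Facts~\ref{f1} and~\ref{f2}, the function $(g_r(t)-\kappa)/(t-t_0)$ extends to a continuous non-vanishing function on $[t_0,\infty]$. Hence
\begin{equation}\label{line}
g_{0r}(F^{-1}(t))=\log(t-t_0)+O(1)\qquad(t>t_0).
\end{equation}
So the ray $g_{0r}$ crosses the plane from left to right, inside some strip $|\Im z|\le H$.

For $t>F^{-(N+1)}(t_0)$ define
$$\tau_-(t)=F^{-N}\Big(\log^+\frac1{F^{N+1}(t)-t_0}\Big),\qquad\tau(t)=\max\big(t,\ t_0-\eta,\ \tau_-(t)\big).$$
The function $\tau_-$ decreases from $\infty$ to $0$, and it vanishes for $t\ge F^{-(N+1)}(t_0+1)$. Define $\beta_4<\beta_3<\beta_2<\beta_1<\beta_0$ by
$$\tau_-(\beta_4)=t_0+\zeta,\quad\tau_-(\beta_3)=t_0,\quad\beta_2=t_0-\eta,\quad\beta_1=t_0,\quad\beta_0=t_0+\zeta.$$
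From now on, $t\ge\beta_4$. By (\ref{line}),
\begin{equation}\label{lineM}
g_{mr}(F^N(t))=\log\big(F^{N+1}(t)-t_0\big)+iM+O(1).
\end{equation}
The absolute value of the logarithm here is $\max(F^N(t),F^N(\tau_-(t)))+O(1)$. Thus $|g_{mr}(F^N(t))|\asymp F^N(\tau(t))$, and Corollary~\ref{modulus} applies to the ray $g_r$ on $[t_0-\eps_0,\infty)$. It shows that $z=g_s(t)$ is defined for $t\ge\beta_4$, and that the points $z_l=E^l(z)$ satisfy
\begin{equation}\label{orbit}
\max_{l\le N-2}|z_l-E^l(g_r(\tau(t)))|=o(1),\qquad z_{N-1}=\Log(z_N-\kappa),
\end{equation}
where $z_N$ is given by (\ref{lineM}).

\emph{Step 3: the distance from $g_s$ to the singular value.}
Put
$$d(t)=\begin{cases}\max(|\tau(t)-t_0|,\delta_+)&\text{for }t\ge\beta_2,\\ \max(|\tau(t)-t_0|,\delta_-)&\text{for }\beta_4\le t\le\beta_2.\end{cases}$$
This function is continuous. It takes the values $\zeta,\delta_-,\eta,\delta_+,\zeta$ at the points $\beta_4,\beta_3,\beta_2,\beta_1,\beta_0$ respectively, it is monotone between them, and it equals $t-t_0$ for $t\ge\beta_0$. We claim that
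\begin{equation}\label{claim}
\log|g_s(t)-\kappa|=(1+o(1))\log d(t)+O(1).
\end{equation}
Write $\tau=\tau(t)$ and $x_l=F^l(\tau)$. There are four cases.

If $t\ge t_0+\eps_0$, then $g_s(t)=g_r(t)+o(1)$ by (\ref{orbit}), so $|g_s(t)-\kappa|\asymp t-t_0=d(t)$.

If $t_0-\eta/2\le t\le t_0+\eps_0$, then $\tau=t$, and $z_N=x_N+iM+o(1)$ by (\ref{asym}) applied to $g_{0r}$. By (\ref{smallM}), $M=o(x_N)$ and $M=o(X_N)$, and hence $z_{N-1}=x_{N-1}+o(1)$. So (\ref{dist2}) applies with $h=M$, and gives $|g_s(t)-\kappa|\asymp d(t)$.

If $\tau\le t_0-\eta/2$, then $z_{N-1}=x_{N-1}+O(1)$, while $X_{N-1}-x_{N-1}$ is large by (\ref{gap}). So (\ref{dist1}), with $N-1$ in place of $N$, gives $|g_s(t)-\kappa|\asymp t_0-\tau=d(t)$.

In the remaining case, $\tau=\tau_-(t)\in[t_0-\eta/2,t_0+\zeta]$. Then $z_N=-x_N+iM+O(1)$ and $M=o(x_N)$, so that $z_{N-1}=x_{N-1}+i\pi+o(1)$. Now (\ref{dist2}), with $N-1$ in place of $N$ and $h=\pi$, gives
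$$|g_s(t)-\kappa|\asymp\max\big(|\tau-t_0|,\ 1/(F^{N-1})'(t_0)\big).$$
In view of (\ref{deltaminus}), this proves (\ref{claim}).

\emph{Step 4: the fold.}
By (\ref{claim}), $g_s$ omits $\kappa$ on $[\beta_4,\infty)$, so $g_{0s}$ is defined on $[F^{-1}(\beta_4),\infty)$. This ray is disjoint from the rays $g_{0r}\pm2\pi i$, and its tail lies between them. Hence $|\Im g_{0s}|\le H+2\pi$.

Let $2\pi m'$ be the multiple of $2\pi$ nearest to $F^n(a)$, and put $y=m's$. Since $\|s\|\le\max(\|r\|,t_0)$, we have $\|y\|\le2F^n(a)$. By (\ref{claim}),
\begin{equation}\label{gy}
g_y(F^{-1}(t))=(1+o(1))\log d(t)+iF^n(a)+O(1)\qquad(t\ge\beta_4),
\end{equation}
where the first term is real. Put $\alpha_i=F^{-(n+1)}(\beta_i)$, and define $\theta$ by
$$F^n\big(\theta(F^{-(n+1)}(t))\big)=\max\big(F^{-1}(t),\ F^n(a),\ -\log d(t)\big)\qquad(t\ge\beta_4).$$
The description of $d$ in Step~3 and the estimate (\ref{deltaplus}) show that, for large $n$, $\theta$ is a profile of type $(a,u,v,b)$ with $F^n(\alpha_0)\le t_0+1\le n$. Finally,
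$$|\log d(t)|=\max\big(F^{-1}(t),-\log d(t)\big)+O(1).$$
So, by (\ref{gy}), the ratio in (\ref{foldineq}) lies between $1-o(1)$ and $\sqrt2+o(1)$, and both inequalities in (\ref{foldineq}) hold for all large $n$.
\end{proof}

\section{The choice of the parameters}\label{parameters}

For a parameter in $\E$, Proposition~\ref{key} restricts the turning value $v$ to one class of the relation $\sim$. We remove this restriction by perturbing the parameter.

\begin{lem}\label{dense}
The set $\E$ is dense in $\B$.
\end{lem}

\begin{proof}
Let $D$ be a disc which meets $\B$. For large $T$, the functions $\kappa\mapsto g^\kappa_{\overline0}(T)$ and $\kappa\mapsto g^\kappa_{\overline0}(T+1)$ are holomorphic in $D$ and nowhere equal. By Montel's theorem, there is $\kappa\in D$ such that some point $E^j(\kappa)$ lies on $g_{\overline0}$.

Suppose that $E^l(\kappa)=g_y(t)$, where $y$ is finite and $l\ge1$. By (\ref{speed}), $F^{-i}(|E^i(\kappa)|)\to F^{-l}(t)<t$, and so $g_y$ omits $\kappa$ on $[t,\infty)$. Hence $E^{l-1}(\kappa)=g_{ky}(F^{-1}(t))$ for some $k\in\mathbb Z$. By backward induction, $\kappa\in\E$.
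\end{proof}

Let $\dist_{\widehat\C}$ be the spherical distance, normalised so that it does not exceed the Euclidean one. The formula
$$\rho(\kappa,\kappa')=|\kappa-\kappa'|+\sup_{l\ge0}\dist_{\widehat\C}\big(E_\kappa^l(\kappa),E_{\kappa'}^l(\kappa')\big)$$
defines a complete metric on the parameter plane. Let $\mathcal Z$ be the closure of $\E$ in this metric. All parameters in $\mathcal Z$ are escaping, so $\mathcal Z\subset\B$ by Fact~\ref{f3}.

\begin{lem}\label{perturb}
Let $v,\eps>0$. The parameters in $\E$ whose potential $t$ satisfies $t\sim v$ and $t<\eps$ are $\rho$-dense in $\mathcal Z$.
\end{lem}

\begin{proof}
Let $\kappa_0=g_r^{\kappa_0}(t_0)\in\E$, and let $D$ be the disc given by Lemma~\ref{shadow} for the ray $g_r$ on $[t_0,\infty)$. Take a large $T\sim v$. Let $2\pi m_n$ be the multiple of $2\pi$ nearest to $F^n(t_0)$, and put $r^n=r|_n\,m_n\,\overline0$ and $t_n=F^{-n}(T)$. For $t\ge t_n$ and $\kappa\in D$,
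$$g_{m_n\overline0}(F^n(t))=F^n(t)+iF^n(t_0)+O(1).$$
So Corollary~\ref{modulus} applies with $\tau(t)=\max(t,t_0)$. It shows that $g^\kappa_{r^n}(t_n)$ is defined in $D$ and that, uniformly in $D$,
\begin{equation}\label{unif}
\max_{l\le n-2}\big|E_\kappa^l(g^\kappa_{r^n}(t_n))-E_\kappa^l(g_r^\kappa(t_0))\big|\to0\qquad(n\to\infty).
\end{equation}
By Fact~\ref{f3} and Hurwitz's theorem, there are parameters $\kappa(n)\to\kappa_0$ which solve the equations $g^\kappa_{r^n}(t_n)=\kappa$. They belong to $\E$, and their potentials $t_n\sim v$ tend to $0$.

It remains to compare the singular orbits of $\kappa(n)$ and $\kappa_0$. The points $E^l_\kappa(g_r^\kappa(t_0))$ depend continuously on $\kappa$, and they tend to $\infty$ as $l\to\infty$, uniformly in $D$. Together with (\ref{unif}), this shows that the spherical distance between the two orbits tends to $0$, uniformly for $l\le n-2$. For $l\ge n-1$, both orbits have modulus at least $T-1$ if $n$ is large. So $\rho(\kappa(n),\kappa_0)$ is as small as we wish, if first $T$ and then $n$ are chosen large.
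\end{proof}

\begin{dfn}\label{G}
Let $\G$ be the set of all $\kappa\in\B$ which admit every type with rational entries and satisfy
$$\liminf_{n\to\infty}F^{-n}(|E^n_\kappa(\kappa)|)=0.$$
\end{dfn}

\begin{prop}\label{baire}
The set $\G$ is a $G_\delta$ set, and $\G\cap\mathcal Z$ is dense in $\B$. If $\kappa\in\G$, then $\kappa$ lies on no ray with a null address.
\end{prop}

\begin{proof}
For each rational type and each $k\in\mathbb N$, consider the set of parameters which have a fold of this type and of order at least $k$. Consider also the set of parameters such that $|E_\kappa^n(\kappa)|<F^n(1/k)$ for some $n\ge k$. These countably many sets are open, and $\G$ is their intersection with $\B$.

By Proposition~\ref{key}, (\ref{speed}) and Lemma~\ref{perturb}, each of them meets $\mathcal Z$ in a $\rho$-open and $\rho$-dense subset. By Baire's theorem, $\G\cap\mathcal Z$ is $\rho$-dense in $\mathcal Z$. By Lemma~\ref{dense}, it is dense in $\B$. The last assertion follows from (\ref{speed}).
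\end{proof}

\section{Realisation of interval maps}\label{realisation}

We now complete the proof of Theorem~\ref{technical}. First, we transfer a fold to an arbitrary ray with a finite address.

\begin{lem}\label{transfer}
Assume that $\kappa$ admits the type $(a,u,v,b)$, that $s$ is finite, and that $g_s$ is defined on $[a,\infty)$. For every $\eps>0$ there are an address $s'$ extending $s$ beyond some $n\ge1/\eps$, and a profile $\theta$ of this type with $\alpha_0<\eps$, such that $\|s'-s\|\le2a$, $g_{s'}$ is defined on $[\alpha_4,\infty)$, and
$$|g_{s'}(t)-g_s(\theta(t))|<\eps\qquad(t\ge\alpha_4).$$
\end{lem}

\begin{proof}
Take a fold of large order $n$, put $s'=s|_n\,y$, and apply Corollary~\ref{modulus} with $\tau=\theta$. We have $\|s'-s\|=F^{-n}(\|y\|)\le2a$, and $\alpha_0\le F^{-n}(n)\to0$.
\end{proof}

Realisations can be composed. Suppose that $(s',[a',b'])$ and $h$ satisfy (W1)--(W3) for a map $\varphi$ over $(s,[a,b])$. Let $\chi:[0,1]\to[0,1]$ be a continuous surjection, and suppose that $(s'',[a'',b''])$ and $h'$ satisfy (W1)--(W3) for $h\circ\chi$ over $(s',[a',b'])$, with a smaller $\eps$. Then the triangle inequality shows that $(s'',[a'',b''])$ and $h'$ satisfy (W1)--(W3) for $\varphi\circ\chi$ over $(s,[a,b])$, with $4\eps$ in place of $\eps$. For (W3) on the interval $[a'',a']$, one uses that $g_{s'}([a',b'])$ lies within $\eps$ of $g_s([a,b])$.

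\begin{lem}\label{narrow}
Let $\kappa\in\G\cup\E$, and let $(s,[a,b])$ be a window. Every homeomorphism $\varphi:[0,1]\to[a,b]$ is realisable. In addition, we may require that $b'<F(a')$, and prescribe whether $h$ is increasing or decreasing.
\end{lem}

\begin{proof}
By Definition~\ref{G} or Proposition~\ref{key}, $\kappa$ admits a type $(\tilde a,u,v,\tilde b)$ with $\tilde b>b$, and with $\tilde a<a$ as close to $a$ as we wish. Apply Lemma~\ref{transfer} to this type. On $[\alpha_1,\alpha_0]$, the profile $\theta$ decreases from a value greater than $b$ to $\tilde a$. Choose $[a',b']\subset[\alpha_1,\alpha_0]$ with $\theta(a')=b$ and $\theta(b')=a$. Then $b'<F(a')$.

A monotone surjection of intervals is a uniform limit of homeomorphisms. So there is a homeomorphism $h:[0,1]\to[a',b']$ such that $\theta\circ h$ is close to $\varphi$, and this gives (W2). Condition (W3) holds because $\theta(t)=t$ for $t\ge a$, and $\theta([a',a])=[\tilde a,b]$. Condition (W1) is part of Lemma~\ref{transfer}.

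The orientation of $h$ is opposite to that of $\varphi$. To obtain the other orientation, we perform the construction twice and compose.
\end{proof}

A continuous surjection of a compact interval onto $[c,d]$ will be called a \emph{pleat} if, up to a homeomorphism of the domain, it is a subpath of a path which goes strictly monotonically from $c$ to $v$, then from $v$ to $u$, and then from $u$ to $d$, for some $c\le u<v\le d$. Unimodal surjections are pleats. The composition of a pleat with a homeomorphism, on either side, is again a pleat.

\begin{lem}\label{pleat}
If $\kappa\in\G$, then every pleat is realisable over every window. If $\kappa\in\E$, then the same is true for every unimodal surjection.
\end{lem}

\begin{proof}
Let $(s,[a,b])$ be a window. Write the given map as $\varphi=h_0\circ\chi$, where $h_0:[0,1]\to[a,b]$ is a homeomorphism. By Lemma~\ref{narrow}, we may assume that $\chi$ is not monotone. Let $\eps$ be so small that $F^3(\eps)<a$. We apply Lemma~\ref{narrow} to $h_0$, and get a window $(s^1,[a_1,b_1])$ with $b_1<F(a_1)$, and a homeomorphism $h_1$. Put $\varphi_1=h_1\circ\chi$. We now choose a type $(a_2,u,v,b_2)$ admitted by $\kappa$, with $a_2<a_1$ very close to $a_1$.

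If $\kappa\in\G$, we take a rational type in which $b_2>b_1$ is very close to $b_1$, and $u,v$ are very close to the corresponding values for the pleat $\varphi_1$. This is possible because $b_1<F(a_1)$. On $[\alpha_4,\alpha_1]$, any profile of this type goes from $a_2$ to $v$, back to $u$, and then beyond $b_1$.

If $\kappa\in\E$ and $\chi$ is unimodal, we prescribe the orientation of $h_1$ so that the turning point of $\varphi_1$ is its minimum. We take $u=a_1$, a number $v\in(b_1,F(b_1)]$ equivalent to the potential of $\kappa$, and $b_2\in(v,F(v))$. This type is admitted, by Proposition~\ref{key}. On $[\alpha_3,\alpha_1]$, any profile of this type descends from a value above $b_1$ to $a_1$, and then rises above $b_1$.

In both cases we apply Lemma~\ref{transfer} to $s^1$ and the chosen type, and obtain $s'$ and $\theta$. By the above descriptions, there is a homeomorphism $h$ of $[0,1]$ onto some interval $[a',b']\subset[\alpha_4,\alpha_1]$ such that $g_{s^1}\circ\theta\circ h$ is within $\eps$ of $g_{s^1}\circ\varphi_1$. Hence $g_{s'}\circ h$ is within $3\eps$ of $g_s\circ\varphi$.

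Further, $F(b_2)\le F^3(b_1)<a$. Therefore $\theta([a',a])\subset[a_2,a]$, and $\theta(t)=t$ for $t\ge a$. If $a_2$ is close enough to $a_1$, then (W3) for $s^1$ shows that $g_{s^1}([a_2,a])$ lies within $2\eps$ of $g_s([a,b])$. So (W3) holds for $s'$ with $3\eps$. Finally, $\|s'-s\|<2a+\eps+2a_2<2a+3\eps$, and the other parts of (W1) are clear. Since $\eps$ is arbitrarily small, $\varphi$ is realisable.
\end{proof}

The following elementary lemma is a form of the reduction of a folded strip by crimps and end folds, see \cite{A}.

\begin{lem}\label{factor}
Every piecewise linear surjection $\varphi$ between compact intervals, which is constant on no subinterval, is a composition of finitely many pleats.
\end{lem}

\begin{proof}
After a change of variable, $\varphi$ has slope $\pm1$ on an interval $[0,L]$. We use induction on the number of laps (maximal intervals of monotonicity). If there is one lap, there is nothing to prove. Otherwise, let $[x,x+l]$ be a shortest lap.

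If it is an end lap, say $x=0$, put $\chi(t)=|t-l|$. If it is not an end lap, put $\chi(t)=t$ for $t\le x$, $\chi(t)=2x-t$ on $[x,x+l]$, and $\chi(t)=t-2l$ for $t\ge x+l$. The neighbouring laps have length at least $l$. So, in both cases, $\chi$ is a pleat onto its image, and $\varphi$ is constant on the fibres of $\chi$. Thus $\varphi=\varphi'\circ\chi$, where $\varphi'$ has slope $\pm1$ and fewer laps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical}]
Let $\kappa\in\G$. Realisations can be composed, so by Lemmas~\ref{pleat} and~\ref{factor} every piecewise linear surjection without constant pieces is realisable. Such maps are dense among the continuous surjections $[0,1]\to[a,b]$, and realisability is clearly preserved by uniform limits. This proves (2). The other assertions are contained in Proposition~\ref{baire} and Lemma~\ref{pleat}.
\end{proof}

\section{Application -- accumulation sets of dynamic rays}\label{application}

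For a ray defined on $(0,\infty)$, we denote its accumulation set by
$$L_s=\bigcap_{t>0}\overline{g_s((0,t))}\subset\widehat\C.$$
We shall use the classical fact that the (non-degenerate) arc-like continua are exactly the inverse limits
\begin{equation}\label{invlim}
X=\{(x_k)_{k\ge1}\in[0,1]^{\mathbb N}:\ x_k=\varphi_k(x_{k+1})\text{ for all }k\},
\end{equation}
where $\varphi_k:[0,1]\to[0,1]$ are continuous surjections (see \cite[Chapter XII]{N}).

\begin{thm}\label{main}
Let $\kappa\in\G$, and let $X$ be an arc-like continuum. There are continuum many addresses $s$ such that $L_s$ is a compact subset of $\C$, $L_s$ is homeomorphic to $X$, and $\dim_HL_s=1$.
\end{thm}

\begin{proof}
The embedding argument is the usual one of Anderson and Choquet \cite{AC}. Write $X$ as in (\ref{invlim}), with the metric $\dist(x,x')=\sum_k2^{-k}|x_k-x_k'|$. We construct windows $(s^k,[a_k,b_k])$, homeomorphisms $h_k:[0,1]\to[a_k,b_k]$, and numbers $\eps_k>0$. The first window and $h_1$ are arbitrary, and $\eps_0=1$. Given the $k$-th window and $h_k$, define
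$$e_k:X\to\C,\qquad e_k(x)=g_{s^k}(h_k(x_k)).$$
Its image is the smooth arc $A_k=g_{s^k}([a_k,b_k])$. Choose $\eps_k<\min(a_k,\eps_{k-1}/2)$ so small that
\begin{itemize}
\item[(i)] $|e_k(x)-e_k(x')|>4\eps_k$ whenever $\dist(x,x')\ge2^{1-k}$;
\item[(ii)] the closed $2\eps_k$-neighbourhood of $A_k$ is covered by discs $D_i$ with $\sum_i(\diam D_i)^{1+1/k}<1/k$.
\end{itemize}
Condition (i) can be satisfied by compactness, since $e_k(x)=e_k(x')$ implies $\dist(x,x')\le2^{-k}$. Condition (ii) can be satisfied because $A_k$ has finite length. By Theorem~\ref{technical}, the map $h_k\circ\varphi_k$ is realisable. We let $(s^{k+1},[a_{k+1},b_{k+1}])$ and $h_{k+1}$ be given by Definition~\ref{realisable} with $\eps=\eps_k$.

By (W2), $|e_{k+1}-e_k|<\eps_k$. So $e_k$ converges uniformly to a continuous map $e:X\to\C$, and $|e-e_k|\le2\eps_k$. By (i), $e$ is injective, and hence it is a homeomorphism onto its image. By (ii), $\dim_He(X)\le1$. As $e(X)$ is a non-degenerate continuum, its dimension equals one.

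By (W1), $\|s^{k+1}-s^k\|<3\eps_{k-1}$ for $k\ge2$. So $s^k$ converges to a null address $s$, which is not finite. The point $\kappa$ lies on none of the rays $g_{\sigma^ls}$, and therefore $g_s$ is defined on $(0,\infty)$. By Corollary~\ref{continuity} and the first part of (W3),
\begin{equation}\label{limitray}
|g_s(t)-g_{s^k}(t)|\le2\eps_k\qquad(t\ge a_k).
\end{equation}

We check that $L_s=e(X)$. For $x\in X$, the potentials $h_k(x_k)$ tend to $0$, and $g_s(h_k(x_k))\to e(x)$ by (\ref{limitray}). So $e(X)\subset L_s$. Conversely, let $t\in[a_{k+1},a_k]$. By (\ref{limitray}) and the second part of (W3), the point $g_s(t)$ lies within $2\eps_{k+1}+\eps_k\le2\eps_k$ of $A_k$, and hence within $4\eps_k$ of $e(X)$. Since $a_k$ decreases to $0$, this gives $L_s\subset e(X)$.

Finally, by taking $\eps_k$ smaller, we can make the first new non-zero entry of $s^{k+1}$ appear arbitrarily late. The later steps do not change this entry or the preceding ones. So there are infinitely many choices at every step, and they lead to continuum many addresses $s$.
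\end{proof}

\begin{cor}
For a generic parameter in the bifurcation locus, and for a set of escaping parameters which is dense in the bifurcation locus, there is a dynamic ray whose accumulation set is a pseudo-arc of Hausdorff dimension one.
\end{cor}

For the maps considered in \cite{D} and \cite{DJ} we obtain the following.

\begin{thm}\label{real}
Let $\kappa\in\E$; for instance, let $\lambda=e^\kappa>1/e$. Then the conclusion of Theorem~\ref{main} holds for every inverse limit $X$ of unimodal surjections of $[0,1]$. In particular, there are continuum many pairwise non-homeomorphic indecomposable continua among the accumulation sets of the rays of $e^z$.
\end{thm}

\begin{proof}
We repeat the proof of Theorem~\ref{main}, using the last assertion of Theorem~\ref{technical}. The point $\kappa$ lies on a ray with a finite address, so again it lies on none of the rays $g_{\sigma^ls}$.

A map with $p$ laps, each of which is mapped linearly onto $[0,1]$, is a composition of unimodal maps, because in the proof of Lemma~\ref{factor} we can always choose an end lap. The inverse limits of such maps, with varying $p\ge2$, are the Knaster continua. They are indecomposable, and they have continuum many topological types by \cite{De}.
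\end{proof}

\section{Rays accumulating on themselves}\label{selfsection}

The indecomposable continua of \cite{DJ} and \cite{R2} contain the ray which accumulates on them. A small change in the construction gives a universal continuum of this kind. We use two results from continuum theory.

\begin{fact}[\cite{S}]\label{schori}
There is an arc-like continuum which contains a homeomorphic copy of every arc-like continuum.
\end{fact}

\begin{fact}[\cite{C}; see {\cite[Section 4]{R2}}]\label{curry}
Assume that the accumulation set of a curve in $\widehat\C$ contains the curve, has topological dimension one, and does not separate the sphere. Then it is an indecomposable continuum.
\end{fact}

\begin{thm}\label{self}
For every $\kappa\in\G$ there is a dynamic ray $g_s$ such that $L_s$ is an indecomposable arc-like continuum of Hausdorff dimension one, which contains $g_s$ and contains a homeomorphic copy of every arc-like continuum.
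\end{thm}

\begin{proof}
Let $X$ be the continuum from Fact~\ref{schori}. We follow the proof of Theorem~\ref{main}, starting with $b_1<1$, but now $h_k$ is only an embedding of $[0,1]$ into $[a_k,b_k]$. At the $k$-th step we use the enlarged window $(s^k,[a_k,k])$. Over it we realise a continuous surjection $\Phi_k:[0,1]\to[a_k,k]$ such that
$$\Phi_k(x/2)=h_k(\varphi_k(x))\qquad(0\le x\le1).$$
This gives the window $(s^{k+1},[a_{k+1},b_{k+1}])$ and a homeomorphism $h$, and we put $h_{k+1}(x)=h(x/2)$.

In condition (ii) we use the spherical metric, and we replace $A_k$ by the arc
$$\widehat A_k=g_{s^k}([a_k,\infty))\cup\{\infty\}.$$
We also require that the closed $2\eps_k$-neighbourhood of $\widehat A_k$ retracts onto $\widehat A_k$ by a map which moves points by less than $1/k$. This holds for small $\eps_k$, since an arc is a retract of the sphere.

As before, we obtain an embedding $e:X\to\C$ and an address $s$ such that (\ref{limitray}) holds and $e(X)\subset L_s$. By (W2) and (\ref{limitray}), every point of $g_s([a_k,k])$ lies within $4\eps_k$ of $g_s([a_{k+1},b_{k+1}])$. Hence $g_s\subset L_s$.

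By (W3), $\widehat A_{k+1}$ lies within $\eps_k$ of $\widehat A_k$. So $L_s$ lies within $2\eps_k$ of $\widehat A_k$ for every $k$. It follows from (ii) that $\dim_HL_s=1$, and the retractions show that $L_s$ is arc-like. An arc-like continuum is one-dimensional and does not separate the sphere. By Fact~\ref{curry}, $L_s$ is indecomposable.
\end{proof}

\begin{xrem}
We have not proved the converse of Theorem~\ref{main}, that is, that every non-degenerate bounded accumulation set of a ray is arc-like. Our method also leaves open whether a pseudo-arc occurs for $e^z$ itself, because for this map Proposition~\ref{key} provides the turning values $v$ in one class only.
\end{xrem}

\begin{thebibliography}{DJM}
\bibitem[AC]{AC} R.~D. Anderson, G. Choquet: A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: an application of inverse limits. Proc. Amer. Math. Soc. 10 (1959), 347--353.
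\bibitem[Ar]{A} E.~M. Arkin, M.~A. Bender, E.~D. Demaine, M.~L. Demaine, J.~S.~B. Mitchell, S. Sethia, S.~S. Skiena: When can you fold a map? Comput. Geom. 29 (2004), 23--46.
\bibitem[Cu]{C} S.~B. Curry: One-dimensional nonseparating plane continua with disjoint $\varepsilon$-dense subcontinua. Topology Appl. 39 (1991), 145--151.
\bibitem[Db]{De} W. D\c{e}bski: On topological types of the simplest indecomposable continua. Colloq. Math. 49 (1985), 203--211.
\bibitem[De]{D} R.~L. Devaney: Knaster-like continua and complex dynamics. Ergodic Theory Dynam. Systems 13 (1993), 627--634.
\bibitem[DJ]{DJ} R.~L. Devaney, X. Jarque: Indecomposable continua in exponential dynamics. Conform. Geom. Dyn. 6 (2002), 1--12.
\bibitem[DJM]{DJM} R.~L. Devaney, X. Jarque, M. Moreno Rocha: Indecomposable continua and Misiurewicz points in exponential dynamics. Internat. J. Bifur. Chaos 15 (2005), 3281--3293.
\bibitem[FS]{FS} M. F\"orster, D. Schleicher: Parameter rays in the space of exponential maps. Ergodic Theory Dynam. Systems 29 (2009), 515--544.
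\bibitem[FZ]{FZ} J. Fu, G. Zhang: On the accumulation sets of exponential rays. Ergodic Theory Dynam. Systems 39 (2019), 370--391.
\bibitem[HOP]{HOP} J. Horbaczewska, R. Opoka, {\L}. Pawelec: Dimension of the accumulation set of any hair for the exponential map. Preprint, arXiv:2608.16445.
\bibitem[Na]{N} S.~B. Nadler, Jr.: Continuum Theory. An Introduction. Marcel Dekker, New York, 1992.
\bibitem[Op]{O} R. Opoka: Indecomposable continua for unbounded itineraries of exponential maps. arXiv:2407.13859.
\bibitem[PZ]{PZ} {\L}. Pawelec, A. Zdunik: Indecomposable continua in exponential dynamics -- Hausdorff dimension. arXiv:1405.7784.
\bibitem[R1]{R1} L. Rempe: Topological dynamics of exponential maps on their escaping sets. Ergodic Theory Dynam. Systems 26 (2006), 1939--1975.
\bibitem[R2]{R2} L. Rempe: On nonlanding dynamic rays of exponential maps. Ann. Acad. Sci. Fenn. Math. 32 (2007), 353--369.
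\bibitem[R3]{R3} L. Rempe-Gillen: Arc-like continua, Julia sets of entire functions, and Eremenko's Conjecture. arXiv:1610.06278.
\bibitem[RS]{RS} L. Rempe, D. Schleicher: Bifurcations in the space of exponential maps. Invent. Math. 175 (2009), 103--135.
\bibitem[SZ]{SZ} D. Schleicher, J. Zimmer: Escaping points of exponential maps. J. London Math. Soc. (2) 67 (2003), 380--400.
\bibitem[Sc]{S} R.~M. Schori: A universal snake-like continuum. Proc. Amer. Math. Soc. 16 (1965), 1313--1316.
\bibitem[V]{V} M. Viana da Silva: The differentiability of the hairs of $\exp(Z)$. Proc. Amer. Math. Soc. 103 (1988), 1179--1184.
\end{thebibliography}

\end{document}
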